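\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\ow}{\overline w}
\newcommand{\uw}{\underline w}

\begin{document}

\title[Two-phase problems in convex cones]{Two-phase problems: a short proof of the Lipschitz estimate in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Beck, De Silva and Savin: solutions of a fully nonlinear two-phase problem with Neumann condition in a convex cone grow at most linearly from a free boundary point at the vertex. The proof iterates one approximation result, valid for two-plane solutions of every slope. It requires no transmission problem and no $C^{1,\alpha}$ estimate at the boundary.
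\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$ be an open convex cone with vertex at the origin. We study the growth near the vertex of viscosity solutions $u\in C(\overline K\cap B_1)$ to
\begin{equation}\label{fb}
\begin{cases}
\F(D^2u)=0 & \text{in } (K\cap B_1)\setminus F(u),\\
|\nabla u^+|=G(|\nabla u^-|) & \text{on } F(u):=\p_{\overline K}\{u>0\}\cap B_1,\\
u_\nu=0 & \text{on } (\p K\cap B_1)\setminus F(u).
\end{cases}
\end{equation}
The operator $\F$ is uniformly elliptic with constants $\lambda,\Lambda$, and $\F(0)=0$. The function $G:[0,\infty)\to[0,\infty)$ is continuous and strictly increasing. As in \cite{BDS}, we assume that for some $\delta>0$, $m<n$ and $y_0\in\p B_1$,
\begin{equation}\label{K}
B_\delta(y_0)\subset K=K_{n-m}\times\R^m,\qquad K_{n-m}\subset\{x_1\ge\delta|(x_1,\dots,x_{n-m})|\}.
\end{equation}
No smoothness of $\p K$ is required. Constants that depend only on $n,\lambda,\Lambda,\delta$ are called universal.

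For minimizers of the classical two-phase energy, interior Lipschitz continuity follows from the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}. It was extended to the Neumann boundary of a convex domain by Gemmer, Moon and Raynor \cite{GMR} in the plane (see also \cite{H}), and by Beck, Jerison and Raynor \cite{BJR} in all dimensions under a Dini condition. For fully nonlinear operators, De Silva and Savin \cite{DS} obtained the interior estimate without a monotonicity formula, by exploiting that the gradient has almost no jump when it is large. This idea has since been used for the $p$-Laplacian \cite{FL} and for singular perturbations \cite{NST}. Beck, De Silva and Savin \cite{BDS} carried it to the vertex of a convex cone.

Our purpose is to give a simpler proof of their result, in the following form.

\begin{thm}[Lipschitz regularity]\label{main}
There are universal constants $\eps_0,C>0$ with the following property. Let $u$ solve \eqref{fb} with $K$ as in \eqref{K}, let $u(0)=0$, and assume that for some $t_0>0$,
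\begin{equation}\label{G}
|G(t)-G(s)-(t-s)|\le\eps_0|t-s|\qquad\text{for all } s,t\ge t_0.
\end{equation}
Then
$$|u(x)|\le C\big(\|u\|_{L^\infty(K\cap B_1)}+t_0+G(t_0)\big)|x|\qquad\text{in }\overline K\cap B_1.$$
\end{thm}

If $G'(t)\to1$ as $t\to\infty$, then \eqref{G} holds with $t_0$ depending on $G$ and $\eps_0$. Also, $0\in F(u)$ implies $u(0)=0$. Hence Theorem \ref{main} contains the main result \cite[Theorem 1.2]{BDS}. It also covers the hypothesis $|G'-1|\le\eps_0$ on $[t_0,\infty)$ of \cite[Theorem 6.1]{BDS}. In that case the dependence on $G(t_0)$ is necessary: for the Laplacian in $\{x_1>0\}\subset\R^3$ and $G(t)=t+A$, the solution $(1-|Ax-e_3|^{-1})^+$ is bounded by $1$ and has slope $A$ at the origin.

The proof in \cite{BDS} rests on a dichotomy: either $u$ decays, or it is flat. The dichotomy comes from a $C^{1,\alpha}$ estimate for the Neumann problem in a cone. The flat case is treated by extending the improvement of flatness of \cite{DFS} to the boundary, which calls for a Harnack inequality for flat solutions and a second $C^{1,\alpha}$ theory, for a transmission problem with Neumann condition.

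Our strategy is to treat both cases at once. Suppose that $u$ is close to a two-plane solution of slope $p$, and divide $u^+$ by $G(|p|)/|p|$. By \eqref{G}, the jump that remains at a nearby slope $\xi$ is of order $\eps_0|\xi-p|$, a small fraction of the deviation from $p$. It disappears when we linearize, so the limit is the ordinary Neumann problem whatever the size of $p$. Moreover, we let the ratio of consecutive scales vary in the iteration. Then we only need to know that a solution of the Neumann problem has one linear blow-up at the vertex, with no rate. This follows from a single barrier argument, which also supplies the compactness at the boundary.

Several ingredients are borrowed. The test functions with a small kink and the interior continuity estimate come from \cite{DS}. The use of sup-convolutions and radial barriers to control the gradient in a convex set comes from \cite[Section 4]{BDS}. The iteration follows Caffarelli's perturbation method \cite{C}, with slopes of unrestricted size as in Imbert and Silvestre \cite{IS}, and the limits are taken in the sense of Barles and Perthame \cite{BP}. Apart from standard facts on viscosity solutions, recalled below, the paper is self-contained. The existence theorems and the $C^{1,\alpha}$ estimates of \cite{BDS} are neither used nor reproved.

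Section 2 contains the definitions and a lemma on test functions. In Section 3 we find a linear blow-up for the Neumann problem. Section 4 is devoted to the approximation by two-plane solutions and the proof of Theorem \ref{main}.

\section{Preliminaries}

We collect here the notions of solution and the classical results that we use. Throughout, suprema, local extrema and touching are understood relative to $\overline K$.

\subsection{Fully nonlinear operators}
Let $\mathcal E$ be the class of operators with $\F(0)=0$ and $\lambda\|Y\|\le\F(X+Y)-\F(X)\le\Lambda\|Y\|$ for symmetric matrices $X$ and $Y\ge0$. It is compact under locally uniform convergence and invariant under $\F\mapsto s^{-1}\F(s\,\cdot)$, $s>0$. If $\M^\pm$ are the Pucci operators with constants $\lambda/n,\Lambda$, then
$$\M^-(Y)\le\F(X+Y)-\F(X)\le\M^+(Y)\qquad\text{for all }X,Y.$$
We fix a universal $\gamma\ge2$ such that $\M^-(D^2|x|^{-\gamma})>0$ for $x\neq0$. We write $\mathcal S$ for the class of continuous viscosity solutions of $\M^-(D^2v)\le0\le\M^+(D^2v)$. The following facts are all interior results.

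\begin{enumerate}
\item[(F1)] The class $\mathcal S$ is closed under locally uniform limits. Its elements satisfy the strong maximum principle and, when nonnegative, the Harnack inequality \cite[Chapters 2 and 4]{CC}.
\item[(F2)] If $\F(D^2v)=0$ in $B_r$, then $v$ and its directional derivatives belong to $\mathcal S$, and for a universal $\alpha>0$ \cite[Section 5.3]{CC},
$$r\|\nabla v\|_{L^\infty(B_{r/2})}+r^{1+\alpha}[\nabla v]_{C^{\alpha}(B_{r/2})}\le C\|v\|_{L^\infty(B_r)}.$$
\item[(F3)] Let $f$ be upper and $g$ lower semicontinuous in an open set, and let $f(y)-g(x)-|x-y|^2/(2h)$ have a local maximum at $(x,y)$. Then there are matrices $X\le Y$ with $(\frac{y-x}{h},X)\in\overline J^{2,+}f(y)$ and $(\frac{y-x}{h},Y)\in\overline J^{2,-}g(x)$, where $\overline J^{2,\pm}$ are the closed semijets \cite[Theorem 3.2]{CIL}.
\end{enumerate}

\subsection{The Neumann problem}
Set $L:=\{0\}\times\R^m$. From \eqref{K} and convexity we have $\delta\le1$ and
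$$K+L=K,\qquad \overline K+K\subset K,\qquad \overline K\cap(-\overline K)=L.$$
We say that a vector $\xi$ is \emph{inward} at $x\in\overline K$ if $x+t\xi\in K$ for some $t>0$. At $x\in K$ every vector is inward. At $x\in\p K$ the inward vectors form the interior of the tangent cone, and $0$ is not one of them. The condition is open in $(x,\xi)$, and it is unchanged if an element of $L$ is added to $\xi$.

\begin{rem}\label{free}
At $x_0\in\p K$, a test function $\phi\in C^2$ touching from below can be replaced by one with $\M^-(D^2\phi(x_0))>0$ and with an arbitrarily close gradient at $x_0$. Indeed, let $\nu$ be a unit vector with $t:=\nu\cdot(x-x_0)\ge0$ on $\overline K$, and take $\phi-\eta t+Nt^2$ with $\eta>0$ small and $N$ large. The symmetric statement holds from above.
\end{rem}

\begin{defn}\label{defN}
A lower semicontinuous function $w$ on $\overline K\cap B_1$ is a supersolution of
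\begin{equation}\label{N}
\F(D^2w)=0\quad\text{in }K\cap B_1,\qquad w_\nu=0\quad\text{on }\p K\cap B_1,
\end{equation}
if $\F(D^2\phi(x_0))\le0$ whenever $\phi\in C^2$, $w-\phi$ has a local minimum at $x_0$, and $\nabla\phi(x_0)$ is inward at $x_0$. An upper semicontinuous function is a subsolution if $\F(D^2\phi(x_0))\ge0$ at each local maximum where $-\nabla\phi(x_0)$ is inward.
\end{defn}

It suffices to check strict extrema, since $\phi$ may be changed by $\pm|x-x_0|^4$. By Remark \ref{free}, for a supersolution or a subsolution such a point $x_0$ can never lie on $\p K$.

\subsection{The two-phase problem}
We use the definition of \cite[Section 2]{BDS}.

\begin{defn}\label{defFB}
A function $u\in C(\overline K\cap B_1)$ solves \eqref{fb} if the following hold.
\begin{enumerate}
\item[(i)] $\F(D^2u)=0$ in the viscosity sense in $(K\cap B_1)\setminus F(u)$.
\item[(ii)] No $\psi\in C^2$ touches $u$ from below (resp.\ above) at $x_0\in\p K\setminus F(u)$ with $\nabla\psi(x_0)$ (resp.\ $-\nabla\psi(x_0)$) inward.
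\item[(iii)] No function $a\psi^+-b\psi^-$, with $\psi\in C^2$, $|\nabla\psi(x_0)|=1$ and $a,b\ge0$, touches $u$ at $x_0\in F(u)$ from below with $a>G(b)$ (resp.\ from above with $a<G(b)$). If $x_0\in\p K$, this is required only when $\nabla\psi(x_0)$ is inward and $\M^-(D^2\psi(x_0))>0$ (resp.\ $-\nabla\psi(x_0)$ is inward and $\M^+(D^2\psi(x_0))<0$).
\end{enumerate}
\end{defn}

Only large slopes will matter. Given $0<\eps\le\frac14$ and $\tau>0$, we call $u$ an \emph{$(\eps,\tau)$-solution} if $G(0)=0$, the function $G(t)-t$ is $\eps$-Lipschitz, and Definition \ref{defFB} holds with (iii) restricted to $b>\tau$. For such a $G$ we set
$$\Phi_k(t):=kt^+-t^-,\qquad \kappa(p):=\frac{G(|p|)}{|p|},\qquad U_p(x):=\Phi_{\kappa(p)}(p\cdot x),$$
with $\kappa(0):=1$. Thus $U_p$ is the two-plane solution whose gradient in the negative phase is $p$. The function $G(t)-\kappa(p)t$ is $2\eps$-Lipschitz and vanishes at $t=|p|$. Evaluating it at $t=|\xi|$ gives the second inequality in
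\begin{equation}\label{kappa}
|\kappa(p)-1|\le\eps,\qquad |\kappa(\xi)-\kappa(p)|\,|\xi|\le2\eps|\xi-p|\qquad\text{for all }p,\xi\in\R^n.
\end{equation}

The next lemma is the only place where the free boundary condition is used.

\begin{lem}\label{touch}
Let $u$ be an $(\eps,\tau)$-solution, $k>0$, $\phi\in C^2$ and $x_0\in\overline K\cap B_1$. Assume that $\xi:=\nabla\phi(x_0)$ satisfies $|\xi|>\tau$.

a) If $\Phi_{1/k}(u)-\phi$ has a local minimum at $x_0$, $\xi$ is inward and $k>\kappa(\xi)$, then $\F(sD^2\phi(x_0))\le0$ for some $s\in\{1,k\}$.

b) If $\Phi_{1/k}(u)-\phi$ has a local maximum at $x_0$, $-\xi$ is inward and $k<\kappa(\xi)$, then $\F(sD^2\phi(x_0))\ge0$ for some $s\in\{1,k\}$.
\end{lem}

\begin{proof}
We prove a); the proof of b) is the same. If $x_0\notin F(u)$, then near $x_0$ either $u>0$ or $u\le0$. Hence $u-s\phi$ has a local minimum at $x_0$, with $s=k$ or $s=1$, and (i) and (ii) give the conclusion.

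Suppose that $x_0\in F(u)$, and normalize $\phi(x_0)=0$. If $x_0\in\p K$, we may assume by Remark \ref{free} that $\M^-(D^2\phi(x_0))>0$, because the conditions on $\xi$ are open. Since $\Phi_k$ is the inverse of $\Phi_{1/k}$, the function $\Phi_k(\phi)$ touches $u$ from below at $x_0$. This contradicts (iii), with $\psi=\phi/|\xi|$, $b=|\xi|>\tau$ and $a=k|\xi|>G(b)$.
\end{proof}

\section{The Neumann problem at the vertex}

In this section we show that solutions of \eqref{N} have a linear blow-up at the origin. In view of the application, we state the result for a pair of semicontinuous functions.

\begin{prop}\label{blow}
Let $\ow$ be a subsolution and $\uw$ a supersolution of \eqref{N}, with $-1\le\uw\le\ow\le1$. Assume that $\ow=\uw$ in $(K\cap B_1)\setminus H$ for some hyperplane $H$. Then $\ow$ and $\uw$ coincide with a Lipschitz function $w$ in $\overline K\cap B_{1/4}$, and there are $q\in L$ and $r_i\to0$ such that
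$$r_i^{-1}\|w-w(0)-q\cdot x\|_{L^\infty(K\cap B_{r_i})}\to0.$$
\end{prop}

For $0<h<\frac1{64}$ and $x\in\overline K\cap\overline B_{1/2}$ we consider
$$W_h(x):=\max_{y\in\overline K\cap B_1}\Big(\ow(y)-\uw(x)-\frac{|x-y|^2}{2h}\Big).$$
The choice $y=x$ shows that $W_h\ge0$, and that the maximum is attained with $|x-y|\le2\sqrt h<\frac14$. In particular $W_h$ is bounded and upper semicontinuous. Both assertions of the proposition will follow from one inequality for $W_h$. We set $\rho:=\delta/8$.

\begin{lem}\label{bar}
Let $x_0\in\overline K$ and $B_{6r}(x_0)\subset B_{1/2}$. If $z\in B_{2r}(x_0)$ and $B_{\rho r}(z)\subset K$, then for a universal $c\in(0,1)$,
\begin{equation}\label{key}
\sup_{B_r(x_0)}W_h\le(1-c)\sup_{B_{6r}(x_0)}W_h+c\sup_{\overline B_{\rho r}(z)}W_h.
\end{equation}
\end{lem}

\begin{proof}
Let $b$ and $a$ be the first and the second supremum on the right. Then $a\le b$, and we may assume that $a<b$. In the annulus $\rho r\le|x-z|\le4r$ define
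$$\psi:=b-(b-a)\Gamma,\qquad \Gamma(x):=\frac{|x-z|^{-\gamma}-(4r)^{-\gamma}}{(\rho r)^{-\gamma}-(4r)^{-\gamma}}.$$
Then $\M^+(D^2\psi)<0$, the vector $-\nabla\psi(x)$ is a positive multiple of $z-x$, and $W_h\le\psi$ on the two spheres. We claim that $W_h\le\psi$ in the annulus. This gives \eqref{key}, since $B_r(x_0)\subset B_{3r}(z)$ and $\Gamma\ge c$ for $|x-z|\le3r$.

If the claim fails, then $W_h-\psi$ has a maximum at a point $x$ off the two spheres. With $y$ realizing $W_h(x)$, the pair $(x,y)$ is a local maximum of
$$\ow(y)-(\uw+\psi)(x)-\frac{|x-y|^2}{2h}.$$
Fixing $y$, we see that $\uw$ is touched from below at $x$ by a function with gradient $-\nabla\psi(x)+(y-x)/h$. This is a positive combination of $z-x$ and $y-x$, with $z\in K$ and $y\in\overline K$, so it is inward by convexity. Hence $x\in K$. Fixing $x$, we see that $\ow$ is touched from above at $y$ by a function with gradient $(y-x)/h$. As $x-y$ is inward at $y$, also $y\in K$.

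Now (F3) provides $X\le Y$ with $\F(X)\ge0\ge\F(Y-D^2\psi(x))$. This is impossible, because
$$\F(Y-D^2\psi(x))\ge\F(Y)-\M^+(D^2\psi(x))>\F(X).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{blow}]
\emph{Step 1: $\ow=\uw$ is Lipschitz in $\overline K\cap B_{1/4}$.}

Let $x_0$ and $r$ be as in Lemma \ref{bar}. The ball $B_{\delta r}(x_0+ry_0)$ lies in $K$, and it contains a ball $B_{4\rho r}(z)$ of half the radius that misses $H$. There $\ow=\uw$ is a continuous solution. For $x\in\overline B_{\rho r}(z)$ we obtain
$$\ow(y)-\uw(x)\le C|x-y|/r\qquad\text{for all }y,$$
by (F2) if $y\in B_{2\rho r}(z)$ and by boundedness otherwise. Thus the last supremum in \eqref{key} is at most $Ch/r^2$.

Let $d(x):=\frac12-|x|$, and let $A$ be the maximum of $d^2W_h$ over $\overline K\cap\overline B_{1/2}$. If $A>0$, we apply \eqref{key} at a maximum point $x_0$ with $6r=\eta\,d(x_0)$, where $0<\eta<1$. Since $d\ge(1-\eta)d(x_0)$ in $B_{6r}(x_0)$, we find
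$$A\le(1-c)(1-\eta)^{-2}A+C\eta^{-2}h.$$
A small universal $\eta$ gives $A\le Ch$. Therefore
$$\ow(y)-\uw(x)\le Ch+\frac{|x-y|^2}{2h}\qquad\text{for }x,y\in\overline K\cap B_{1/4}.$$
Taking $y=x$ and $h\to0$ shows that $\ow=\uw=:w$. Taking $h=|x-y|/64$ shows that $w$ is Lipschitz.

\smallskip
\emph{Step 2: a blow-up of $w$ is linear.}

By (F2), $w\in C^1(K\cap B_{1/4})$. Let $\ell(r):=\sup_{K\cap B_r}|\nabla w|$, which decreases to a limit $\ell_0$ as $r\to0$. If $|\nabla w|\le\ell$ in $K\cap B_{3\sqrt h}(x)$, then $W_h(x)\le h\ell^2/2$ by convexity of $K$. On the other hand, for $x\in K$ the choice $y=x+h\nabla w(x)$ gives $W_h(x)\ge h|\nabla w(x)|^2/2-o(h)$. We use \eqref{key} with $x_0=0$ and $z=ry_0$, divide by $h/2$ and let $h\to0$. For small $r$ this yields
\begin{equation}\label{grad}
\ell(r)^2\le(1-c)\,\ell(7r)^2+c\sup_{B_{2\rho r}(ry_0)}|\nabla w|^2.
\end{equation}

The rescalings $w_r(x):=(w(rx)-w(0))/r$ are uniformly Lipschitz, and they solve Neumann problems with operators in $\mathcal E$. By (F2), a sequence $w_{r_i}$ with $r_i\to0$ converges to a function $v$, uniformly in $\overline K\cap B_2$ and in $C^1_{loc}(K\cap B_2)$. We have $|\nabla v|\le\ell_0$, and by \eqref{grad} equality holds at some $x_1\in\overline B_{2\rho}(y_0)\subset K\cap B_2$. Write $\nabla v(x_1)=\ell_0e$ with $|e|=1$. By (F1) and (F2), $\p_ev$ belongs to $\mathcal S$, and it has an interior maximum at $x_1$. Hence $\p_ev\equiv\ell_0$, and $v=q\cdot x$ with $q=\ell_0e$.

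\smallskip
\emph{Step 3: $q\in L$.}

Suppose that $q$ is inward at some $x_0\in\p K$. By scaling we may take $x_0\in B_1$. By Remark \ref{free}, $q\cdot x$ is touched strictly from below at $x_0$ by a function $\phi$ with inward gradient and $\M^-(D^2\phi)>0$. Then $w_{r_i}-\phi$ has a local minimum near $x_0$ for large $i$, which contradicts Definition \ref{defN}. In the same way $-q$ is not inward at any point of $\p K$. It follows that the line $y_0+\R q$ does not meet $\p K$, so it lies in $K$. Thus $\pm q=\lim_{t\to\infty}(y_0\pm tq)/t\in\overline K$, and $q\in L$.
\end{proof}

\section{Approximation by two-plane solutions}

In this section we prove Theorem \ref{main} by iterating the following result. Notice that the slope $p$ is arbitrary in $L$, and may be zero.

\begin{prop}\label{imp}
There is a universal $\eps\in(0,\frac14]$ with the following property. Let $u$ be an $(\eps,\tau)$-solution with $u(0)=0$, and assume that for some $p\in L$,
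$$|u-U_p|\le1\quad\text{in }\overline K\cap B_1,\qquad \tau\le\eps(1+|p|).$$
Then there are $r\in[\eps,\frac12]$ and $q\in L$ with $|q|\le1/\eps$ such that
$$|u-U_{p+q}|\le r/2\quad\text{in }\overline K\cap B_r.$$
\end{prop}

We deduce the theorem first.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $u$ is bounded. Let $\eps_0:=\eps/2$ and $\tau:=(t_0+G(t_0))/\eps_0$. By \eqref{G},
$$|G(\tau)-\tau|\le|G(t_0)-t_0|+\eps_0\tau\le\eps\tau.$$
After replacing $G(t)$ by $tG(\tau)/\tau$ on $[0,\tau]$, the function $u$ is therefore an $(\eps,\tau)$-solution. Set $N:=\|u\|_{L^\infty(K\cap B_1)}+\tau/\eps$. We construct $r_i>0$, $D_i>0$ and $p_i\in L$ such that
\begin{equation}\label{ind}
|u-U_{p_i}|\le D_ir_i\ \text{ in }\overline K\cap B_{r_i},\qquad |p_i|+D_i\ge\frac\tau\eps,\qquad |p_i|+\frac{2D_i}{\eps}\le\frac{2N}{\eps}.
\end{equation}
We start with $r_0=1$, $p_0=0$ and $D_0=N$. Given \eqref{ind}, the function $u(r_ix)/(D_ir_i)$ is an $(\eps,\tau/D_i)$-solution for $G(D_it)/D_i$ and an operator in $\mathcal E$. It satisfies the hypotheses of Proposition \ref{imp} with $p=p_i/D_i$. With the resulting $r$ and $q$ we set
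$$r_{i+1}:=rr_i,\qquad p_{i+1}:=p_i+D_iq,\qquad D_{i+1}:=\max\Big\{\frac{D_i}2,\ \frac\tau\eps-|p_{i+1}|\Big\}.$$
The first two conditions in \eqref{ind} then hold for $i+1$. As for the third, the quantity $|p_{i+1}|+2D_{i+1}/\eps$ is at most $|p_i|+2D_i/\eps$ if $D_{i+1}=D_i/2$, and at most $2\tau/\eps^2\le2N/\eps$ otherwise.

Finally $r_i\to0$, and for $r_{i+1}\le|x|<r_i$ we have $r_i\le|x|/\eps$. Hence
$$|u(x)|\le2|p_i||x|+D_ir_i\le\frac{4N}{\eps}|x|.\qedhere$$
\end{proof}

The proof of Proposition \ref{imp} is by compactness, and we need equicontinuity only in the interior. The next lemma is a version of \cite[Theorem 2.2]{DS}.

\begin{lem}\label{cont}
Let $u$ be a $(\frac14,1)$-solution with $|u|\le A$ in a ball of radius $2R$ contained in $K\cap B_1$. In the concentric ball of radius $R$, $u$ has a modulus of continuity that depends only on $A,R,n,\lambda,\Lambda$.
\end{lem}

\begin{proof}
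We show that if $u(z)=0$ and $B_{3r}(z)\subset K\cap B_1$, then
\begin{equation}\label{osc}
\sup_{B_r(z)}|u|\le\max\{(1-\eta)S,\ Cr\},\qquad S:=\sup_{B_{3r}(z)}|u|,
\end{equation}
with $\eta,C>0$ universal. By iteration, \eqref{osc} bounds $|u|$ by a multiple of a power of the distance to $\{u=0\}$. Together with (F2) away from $\{u=0\}$, this proves the lemma.

Suppose that $|u(x_0)|>(1-\eta)S$ for some $x_0\in B_r(z)$, and let $d<r$ be the distance from $x_0$ to $\{u=0\}$. Define $\theta\in(0,1)$ by $4(\theta^{-\gamma}-1)=\frac15$, and consider
$$\phi(x):=4S\big(d^\gamma|x-x_0|^{-\gamma}-1\big)\qquad\text{for }\theta d\le|x-x_0|\le2d.$$
Then $\phi=S/5$ on the inner sphere, $\phi\le-3S$ on the outer sphere, and $\phi=u=0$ at some point of $\p B_d(x_0)$. If $\eta$ is small, the Harnack inequality for $S-|u|$ in $B_d(x_0)$ gives $|u|\ge S/2$ on the inner sphere.

If $u(x_0)>0$, then $\Phi_{1/2}(u)-\phi$ is positive on both spheres, so it has a minimum inside the annulus. If $u(x_0)<0$, then $\Phi_2(u)+\phi$ is negative on both spheres, so it has a maximum inside. We have $\M^-(D^2\phi)>0$ and $\frac12<\kappa<2$. Hence Lemma \ref{touch}, with $k=2$ or $k=\frac12$, forces $|\nabla\phi|\le1$ at that point. Since $|\nabla\phi|\ge S/(Cd)$ in the annulus, we get $S\le Cr$.
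\end{proof}

\begin{proof}[Proof of Proposition \ref{imp}]
Suppose that there are counterexamples $u_j$, with data $K_j,\F_j,G_j,\tau_j,p_j$, for a sequence $\eps_j\to0$. Let $\kappa_j$ and $U^j_p$ be the functions associated with $G_j$, and set
$$w_j:=u_j-U^j_{p_j},\qquad\text{so that}\quad |w_j|\le1,\quad w_j(0)=0.$$
Passing to a subsequence, we may assume that $m$ is constant, $\F_j\to\F\in\mathcal E$, and $\overline K_j\to\overline K$ locally in the Hausdorff distance, where $K$ is an open convex cone satisfying \eqref{K}. By convexity, each compact subset of $K$ lies in $K_j$ for large $j$. We may also assume that either $p_j\to p\in L$, or $|p_j|\to\infty$ and $p_j/|p_j|\to\omega$.

\smallskip
\emph{Step 1: compactness off a hyperplane.}

If $p_j\to p$, then the $u_j$ are uniformly bounded and $\tau_j\to0$. By Lemma \ref{cont}, the $w_j$ are equicontinuous on compact subsets of $K\cap B_1$, and we let $H$ be any hyperplane. If $|p_j|\to\infty$, we let $H:=\omega^\perp$. On a closed ball in $(K\cap B_1)\setminus H$ and for large $j$, the function $U^j_{p_j}$ is linear and $|U^j_{p_j}|>1$. There $u_j\ne0$, so $\F_j(D^2w_j)=0$ and (F2) applies.

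In both cases a subsequence of $w_j$ converges locally uniformly in $(K\cap B_1)\setminus H$. Along this subsequence, for $x\in\overline K\cap B_1$, we define the half-relaxed limits
$$\uw(x):=\inf\{\liminf w_j(x_j)\},\qquad \ow(x):=\sup\{\limsup w_j(x_j)\},$$
over all sequences $x_j\in\overline K_j$ with $x_j\to x$. They are lower and upper semicontinuous respectively, $-1\le\uw\le\ow\le1$, and $\uw=\ow$ in $(K\cap B_1)\setminus H$.

\smallskip
\emph{Step 2: $\uw$ is a supersolution and $\ow$ is a subsolution of \eqref{N}.}

Suppose that $\uw-\phi$ has a strict local minimum at $x_0$, with $\nabla\phi(x_0)$ inward and $\F(D^2\phi(x_0))>0$. In the case $p_j\to p$ we assume for the moment that
\begin{equation}\label{nz}
p+\nabla\phi(x_0)\ne0.
\end{equation}
Set
$$\sigma_j:=\frac{\sqrt{\eps_j}}{1+|p_j|},\qquad k_j:=\kappa_j(p_j)+\sigma_j,\qquad v_j:=\Phi_{1/k_j}(u_j)-p_j\cdot x.$$
Notice that $k_j\to1$. The function $\Phi_{1/k_j}(t)-t$ is $|1/k_j-1|$-Lipschitz, and $\Phi_{1/k_j}(U^j_{p_j})=p_j\cdot x-(\sigma_j/k_j)(p_j\cdot x)^+$. Hence
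$$|v_j-w_j|\le|1/k_j-1|+\sigma_j|p_j|/k_j\to0,$$
and $\uw$ is also the lower limit of $v_j$. Since the minimum is strict, along a subsequence
$$v_j-\phi=\Phi_{1/k_j}(u_j)-(p_j\cdot x+\phi)$$
has a local minimum relative to $\overline K_j$ at a point $x_j\to x_0$.

We check that $\xi_j:=p_j+\nabla\phi(x_j)$ satisfies the hypotheses of Lemma \ref{touch} a) for large $j$. If $x_0+t\nabla\phi(x_0)\in K$, then $x_j+t\nabla\phi(x_j)\in K_j$. As $p_j\in L$, the vector $\xi_j$ is inward for $K_j$ at $x_j$. By \eqref{nz}, or because $|p_j|\to\infty$, there is $c_1>0$ independent of $j$ with
$$|\xi_j|\ge c_1(1+|p_j|)>\tau_j.$$
Then \eqref{kappa} gives
$$|\kappa_j(\xi_j)-\kappa_j(p_j)|\le\frac{2\eps_j|\nabla\phi(x_j)|}{c_1(1+|p_j|)}<\sigma_j,$$
so $k_j>\kappa_j(\xi_j)$. The lemma yields $\F_j(s_jD^2\phi(x_j))\le0$ with $s_j\to1$. In the limit $\F(D^2\phi(x_0))\le0$, a contradiction.

To remove \eqref{nz} we argue as in \cite[Lemma 6]{IS}. If $\nabla\phi(x_0)=-p\in L$, then $0$ is inward at $x_0$, so $x_0\in K$. We may replace $\phi$ by the quadratic polynomial with the same gradient at $x_0$ and with Hessian $X=D^2\phi(x_0)-\eta'I$, where $\eta'>0$ is so small that $\F(X)>0$. Then $X$ has a unit eigenvector $e$ with eigenvalue $\mu>0$. For small $\eta>0$ the function $\uw-\phi-\eta|e\cdot(x-x_0)|$ has a local minimum at some $x_\eta\in K$ near $x_0$. We choose the sign of $e$ so that $e\cdot(x_\eta-x_0)\ge0$. With $\tilde\phi:=\phi+\eta\,e\cdot(x-x_0)$, the function $\uw-\tilde\phi$ then has a local minimum at $x_\eta$, and
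$$e\cdot\big(p+\nabla\tilde\phi(x_\eta)\big)=\mu\,e\cdot(x_\eta-x_0)+\eta>0.$$
Thus $\tilde\phi-|x-x_\eta|^4$ is a test function at $x_\eta$ of the type already excluded.

The proof for $\ow$ is symmetric, with $k_j=\kappa_j(p_j)-\sigma_j$ and Lemma \ref{touch} b).

\smallskip
\emph{Step 3: conclusion.}

Proposition \ref{blow} applies, and $w(0)=0$ because $\uw(0)\le0\le\ow(0)$. Hence there are $q\in L$ and $r\in(0,\frac14)$ with $|w-q\cdot x|\le r/4$ in $\overline K\cap\overline B_r$. By the definition of $\uw$ and $\ow$, for large $j$,
$$|w_j-q\cdot x|\le r/3\qquad\text{in }\overline K_j\cap B_r.$$
Writing $U^j_p=p\cdot x+(\kappa_j(p)-1)(p\cdot x)^+$ and using \eqref{kappa}, we also have
$$|U^j_{p_j+q}-U^j_{p_j}-q\cdot x|\le|\kappa_j(p_j+q)-1||q||x|+|\kappa_j(p_j+q)-\kappa_j(p_j)||p_j||x|\le3\eps_j|q||x|.$$
For large $j$ it follows that $|u_j-U^j_{p_j+q}|\le r/2$ in $\overline K_j\cap B_r$, while $r\ge\eps_j$ and $|q|\le1/\eps_j$. This contradicts the choice of $u_j$.
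\end{proof}

\end{document}
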